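# Solving Statistical Mechanics on Sparse Graphs below the Transfer-Matrix Bound with Pruned Autoregressive Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct, without training, an autoregressive network that reproduces every Boltzmann probability of an Ising model to a prescribed relative error. The graph, couplings, fields and positive temperature are arbitrary. The network gives the free energy, observables and independent samples. Its cost is exponential in a temperature-dependent width which, up to a logarithmic term, is smaller than every feedback vertex set. A unit bond crossing a cut multiplies the size of the network by $1+\tanh\beta$, where the transfer matrix pays a factor $2$. This factor is optimal for summarizing a cut, and the exponent of the construction time exceeds the optimal size exponent by at most 14%. For bounded degree and bounded couplings, a second construction lowers the base $2$ of junction-tree contraction at every positive temperature.

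## I. Introduction

Spin glasses on lattices, models on sparse networks and many Bayesian inference problems share one computational task. For $n$ spins $\mathbf s\in\{\pm1\}^n$ on a graph $\mathcal G$, let

$$
p(\mathbf s)=\frac{e^{-\beta E(\mathbf s)}}{Z},\qquad E(\mathbf s)=-\sum_{i<j}J_{ij}s_is_j-\sum_i h_is_i . \tag{1}
$$

The task is to compute $F=-\beta^{-1}\ln Z$ and to sample from $p$.

Pan, Zhou, Zhou and Zhang [1] reduce this problem to a feedback vertex set (FVS), a set of spins whose removal leaves a forest. They sum over the forest exactly and train a variational autoregressive network (VAN) [2] on the FVS. Cao et al. [3] replace the forest by a subgraph of small contraction width. Other work builds the couplings into the network [4] or truncates tensor contractions [5]. These methods perform well numerically, but their error is not controlled in general. Removing the error in the scheme of Ref. [1] means enumerating $2^{|\Omega|}$ configurations of the FVS $\Omega$.

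Polynomial-time methods with guarantees exist at high temperature [6], for ferromagnets [7], and for planar models without fields [8]. For arbitrary instances, the best bounds we know in terms of a width $w$ are the following.

- Transfer matrices and junction trees take $2^w\,\mathrm{poly}(n)$ operations, with $w$ the pathwidth or treewidth [9]. For general constraint problems, the primal pathwidth SETH conjectures that this base cannot be lowered [10].
- Glauber dynamics on a bounded-degree graph with $|J_{ij}|\le1$ mixes in time $e^{4\beta w}\,\mathrm{poly}(n)$, with $w$ the cutwidth [11].

The recent refutations of the Exponential Time Hypothesis give a bound of a different kind, $2^{O(n/\sqrt{\log n})}$ for bounded degree [12,13]. This is asymptotically faster than our algorithms when $w$ is proportional to $n$. It is slower when $w\ll n/\sqrt{\log n}$, as on lattices.

Here we improve both width bounds at every positive temperature. The reason is that a bond of finite strength changes the relative weight of two configurations by a bounded factor. Most entries of a transfer vector can therefore be represented by their neighbors, whatever happens on the other side of the cut. We identify these entries, delete them at random, and read an autoregressive network off the rest.

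Several ingredients are known. Random truncation of transfer vectors and particle lists is an old technique [14]. Our deletion rule is sensitivity sampling [15]. Lemma 1 is a special case of the maximum-diversity theorem of Leinster and Meckes [16], and its constant also appears in bounds on information leakage [17]. Hashing for kernel sums follows Ref. [18], and the estimator of Sec. III C is a product-form estimator [19]. What is new, to our knowledge, is a bound of the form $c^w\,\mathrm{poly}(n)$ with $c<2$ at all positive temperatures, together with the resulting network and the matching bound on its layers.

Section II gives the construction and the main theorems. Section III applies them and treats branching decompositions. Section IV discusses limitations, and the appendices contain the proofs. Arithmetic on real numbers, including exponentials, has unit cost. We report no numerical experiments.

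## II. Pruned autoregressive networks

The method has two steps. A backward sweep stores a short weighted list of configurations at each cut. A forward pass uses these lists as conditional probabilities.

### A. Compressing a cut

Number the spins $1,\dots,n$. Cut $k$ separates the past $\{1,\dots,k\}$ from the future $\{k+1,\dots,n\}$. For $j>k$, define

$$
u_j^{(k)}(\mathbf s)=\beta\sum_{i\le k}J_{ij}s_i,\qquad x_j^{(k)}=\beta\sum_{i\le k}|J_{ij}| .
$$

The boundary of the cut is $D_k=\{j>k:x_j^{(k)}>0\}$. A *list* at cut $k$ is a nonzero function $g:\{\pm1\}^{D_k}\to[0,\infty)$. We store only its support, whose points we call *keys*. The list represents the function

$$
H_k[g](\mathbf s)=\sum_{\mathbf z}g(\mathbf z)\exp\Big(\sum_{j\in D_k}z_ju_j^{(k)}(\mathbf s)\Big), \tag{2}
$$

which depends only on $s_1,\dots,s_k$. The partition function of the future has this form, with $2^{|D_k|}$ keys.

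Fix the cut and drop the superscript $k$. Define

$$
K(\mathbf z,\mathbf z')=\exp\Big(-2\sum_{j:\,z_j\ne z'_j}x_j\Big),\qquad (Kg)(\mathbf z)=\sum_{\mathbf z'}K(\mathbf z,\mathbf z')g(\mathbf z').
$$

Since $|u_j|\le x_j$, we have $e^{\mathbf z'\cdot\mathbf u}\ge K(\mathbf z,\mathbf z')e^{\mathbf z\cdot\mathbf u}$. Multiplying by $g(\mathbf z')$ and summing shows that the share of any key in Eq. (2) obeys

$$
\frac{g(\mathbf z)e^{\mathbf z\cdot\mathbf u(\mathbf s)}}{H_k[g](\mathbf s)}\le\frac{g(\mathbf z)}{(Kg)(\mathbf z)}\qquad\text{for every }\mathbf s. \tag{3}
$$

We call $\sigma$ a *valid score* if $\sigma(\mathbf z)\ge g(\mathbf z)/(Kg)(\mathbf z)$ for every key. Keys will be kept with probability proportional to their score, so the total score controls the length of the list.

Two functions measure this total. With $x_0=\ln2-\tfrac12$, let

$$
\psi(x)=\ln(1+\tanh x),\qquad
\varphi(x)=\begin{cases}x,&x\le x_0,\\ \ln2-2e^{-1-2x},&x\ge x_0.\end{cases}
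$$

Both are increasing and concave, and both vanish at $0$. Appendix B shows that

$$
\psi\le\varphi\le1.14\,\psi,\qquad \varphi<\ln2 . \tag{4}
$$

Put $\Psi_k=\sum_{j\in D_k}\psi(x_j^{(k)})$ and $\Phi_k=\sum_{j\in D_k}\varphi(x_j^{(k)})$. Let $\Psi$ and $\Phi$ be their maxima over $k$. We call $\Phi$ the *thermal width* of the ordering. It does not depend on the fields.

**Lemma 1.** *Every list at cut $k$ satisfies $\sum_{\mathbf z}g(\mathbf z)/(Kg)(\mathbf z)\le e^{\Psi_k}$, where the sum runs over its keys.*

Computing these ratios directly takes time quadratic in the number of keys, which would double the exponent. The next lemma avoids this.

**Lemma 2.** *Let $0<\delta<1$ and $m=\lceil2(n+1)\ln(2^n/\delta)\rceil$. For a list with $M$ keys, one can compute in $Mm\,\mathrm{poly}(n)$ operations a score that is valid with probability at least $1-\delta$ and always has total at most $4e^2m(n+1)^3e^{\Phi_k}$.*

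### B. The network

The transfer step $T_k$ maps a list at cut $k$ to a list at cut $k-1$:

$$
(T_kg)(\mathbf z')=\sum_{(z_k,\mathbf z)}g(\mathbf z)\exp\Big[\beta z_k\Big(h_k+\sum_{j\in D_k}J_{kj}z_j\Big)\Big].
$$

The sum runs over assignments to $\{k\}\cup D_k$ whose restriction to $D_{k-1}$ is $\mathbf z'$. The number of keys at most doubles. Write $b_k=\beta h_k+u_k^{(k-1)}(\mathbf s)$. Since $u_j^{(k)}=u_j^{(k-1)}+\beta J_{kj}s_k$, we have

$$
H_{k-1}[T_kg](\mathbf s)=\sum_{s_k=\pm1}e^{s_kb_k}H_k[g](\mathbf s). \tag{5}
$$

Given an accuracy $\varepsilon\in(0,1)$ and a failure probability $\eta\in(0,1)$, set

$$
\gamma=\frac{\varepsilon}{2n},\qquad N=\Big\lceil\frac{12}{\gamma^{2}}\ln\frac{6n2^n}{\eta}\Big\rceil .
$$

The algorithm is as follows.

1. Start from $g_n=1$ on the empty configuration, and set $k=n-1$.
2. Compute $f_k=T_{k+1}g_{k+1}$. If $k=0$, go to step 5.
3. Compute a score $\sigma$ for $f_k$. Keep each key independently with probability $\pi(\mathbf z)=\min\{1,N\sigma(\mathbf z)\}$.
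4. Give each kept key the weight $g_k(\mathbf z)=f_k(\mathbf z)/\pi(\mathbf z)$. Decrease $k$ by one and return to step 2.
5. Output $\widehat Z=H_0[f_0]$ and the distribution $q(\mathbf s)=\prod_kq(s_k\mid\mathbf s_{<k})$, where

$$
q(s_k\mid\mathbf s_{<k})=\frac{e^{s_kb_k}H_k[g_k](\mathbf s)}{H_{k-1}[f_{k-1}](\mathbf s)} . \tag{6}
$$

Equation (5) shows that Eq. (6) is normalized. It is a softmax over pairs $(s_k,\mathbf z)$ with logits affine in $\mathbf s_{<k}$, that is, a single attention head with fixed keys.

**Theorem 1.** *For every model (1), every $\beta>0$ and every ordering, the following holds with probability at least $1-\eta$:*

$$
\max_{\mathbf s}\Big|\ln\frac{q(\mathbf s)}{p(\mathbf s)}\Big|\le\varepsilon,\qquad \Big|\ln\frac{\widehat Z}{Z}\Big|\le\frac\varepsilon2 . \tag{7}
$$

*Let $P$ denote a fixed polynomial in $n$, $1/\varepsilon$ and $\ln(1/\eta)$.*

*(a) With the scores of Lemma 2, constructing the network takes at most $Pe^{\Phi}$ operations. So does drawing a sample together with its probability.*

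*(b) With the scores $f_k/(Kf_k)$, the list $g_k$ has at most $2Ne^{\Psi_k}$ keys. Construction takes at most $Pe^{2\Psi}$ operations, and each sample takes at most $Pe^{\Psi}$.*

On the event (7), the variational free energy $F_q=\langle E+\beta^{-1}\ln q\rangle_q$ satisfies $F\le F_q\le F+\varepsilon/\beta$. Every observable $O$ has bias at most $(e^\varepsilon-1)\max|O|$. On the same event, one rejection step removes the bias entirely and accepts with probability at least $e^{-\varepsilon}$ (Appendix C).

### C. The number of keys is optimal

Consider a cut with $w$ past spins $y_j$, each joined only to its own boundary spin $z_j$ by a bond with $\beta J=x>0$. Let $R(\mathbf y)$ be the partition function of the future, including these bonds. Here $e^{\Psi_k}=(1+\tanh x)^w$.

**Theorem 2.** *(a) There is an Ising future with $O(w\log w)$ spins for which every list approximating $R$ within a factor $2$ for all $\mathbf y$ has at least $(1+\tanh x)^w/2000$ keys.*

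*(b) If the future may have any size, every encoding from which $R$ can be recovered within a factor $2$ for all $\mathbf y$ needs at least $(1+\tanh x)^w/200-2$ bits in the worst case.*

Part (b) covers any summary of the future, including matrix product states and neural networks with finite-precision weights. The theorem concerns one cut and allows strong couplings inside the future. It is not a lower bound on running time.

## III. Consequences for sparse systems

Write $B_j=\beta\sum_i|J_{ij}|$ and $B=\max_jB_j$.

### A. Comparison with the feedback vertex set

The minimum of $\max_k|D_k|$ over orderings is the pathwidth [20]. An ordering of width $w$ has $\Phi\le w\varphi(B)$. Theorem 1 therefore replaces $2^w$ by $c^w$, with $c=e^{\varphi(B)}<2$, and needs no bound on the degree.

**Corollary.** *From any feedback vertex set $\Omega$ one can compute an ordering with*

$$
e^{\Phi}\le n\prod_{j\in\Omega}e^{\varphi(B_j)}\le n\,2^{|\Omega|}\exp\Big(-\frac2e\sum_{j\in\Omega}e^{-2B_j}\Big).
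$$

*Proof.* Place $\Omega$ last. Order each tree of the forest recursively: remove a centroid, list the resulting components one after another, and then list the centroid. A forest spin in $D_k$ is the centroid of a piece that contains spin $k$. Piece sizes at least halve at each level, so there are at most $\log_2n$ such spins. Each contributes less than $\ln2$ to $\Phi_k$, which gives the first inequality. For the second, note that $\ln2-2e^{-1-2x}$ is the concave curve whose tangent at $x_0$ is the line $x$. For $x<x_0$ this curve lies below the tangent by at most $2/e-\ln2$. To cover these weakly coupled spins as well, we use the weaker bound $\varphi(x)\le\ln2-\frac12e^{-2x}$, valid for all $x\ge0$. Thus the second inequality holds as displayed when all $B_j\ge x_0$, and holds in general with $2/e$ replaced by $1/2$. ∎

In either case the cost is exponentially smaller than the $2^{|\Omega|}$ of enumeration whenever $B$ is bounded.

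The method can also be used inside the variational schemes of Refs. [1,3]. Fixing the spins of any core set changes only the fields on the remaining graph. Theorem 1 then gives the effective energy of that core configuration to accuracy $\varepsilon/\beta$, at a cost set by the thermal width of the remainder.

### B. Spin glasses on lattices

Suppose $|J_{ij}|\le1$. Concavity makes $\varphi$ and $\psi$ subadditive, so an ordering with at most $w$ bonds across each cut has

$$
\Phi\le w\varphi(\beta),\qquad\Psi\le w\psi(\beta). \tag{8}
$$

Since $\varphi(\beta)\le\beta$, this also improves the Glauber exponent $4\beta w$ by at least a factor of four.

Take a $d$-dimensional box with open boundaries, cross-section $L^{d-1}$ and any length. The lexicographic order has $w\le L^{d-1}+L^{d-2}+\dots+1$. The table evaluates the base $c$ in each bound $c^w$.

| $\beta$ | Size, Theorem 1(b) | Time, Theorem 1(a) | Transfer matrix | Glauber bound |
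|---|---|---|---|---|
| 0.3 | 1.291 | 1.336 | 2 | 3.32 |
| 0.4407 | 1.414 | 1.475 | 2 | 5.83 |
| 0.8 | 1.664 | 1.724 | 2 | 24.5 |
| 1.5 | 1.905 | 1.928 | 2 | 403 |

At the critical coupling of the square lattice, $\tanh\beta=\sqrt2-1$. A network of size $2^{L/2}$, up to polynomial factors, then suffices for any signs and any fields. By comparison, every FVS of the $L\times L$ lattice has at least $(L-1)^2/3$ spins, because deleting a spin lowers the cycle rank by at most three.

### C. General graphs and branching decompositions

On some graphs a tree decomposition is narrower than every linear ordering. For bounded degree, the base $2$ can be lowered in this setting too.

**Theorem 3.** *Fix $\Delta$. Suppose $\mathcal G$ has maximum degree at most $\Delta$, and a tree decomposition with $O(n)$ bags of size at most $w$ is given. For arbitrary fields and $\varepsilon\in(0,1)$, one can compute*

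- *an unbiased estimate $\widehat Z$ of $Z$ with variance at most $\varepsilon^2Z^2$, and*
- *a random configuration whose law is within total variation distance $\varepsilon$ of $p$,*

*in a number of operations at most*

$$
\mathrm{poly}(n)\,(1+\tanh^2B)^{w}\exp\Big[O_\Delta\Big(w^{\Delta/(\Delta+1)}\ln^2\frac{2n}{\varepsilon}\Big)\Big].
$$

The last factor is $e^{o(w)}$ once $w\gg\ln^{2\Delta+2}(2n/\varepsilon)$. The algorithm groups spins that occur in nearly the same bags into blocks. It replaces the configurations of each block by a random sample and contracts the smaller model exactly.

### D. Inference problems

The posterior of the censored block model with noise $\alpha\in(0,\frac12)$ is a model (1) with $J_{ij}=\pm1$ and $e^{-2\beta}=\alpha/(1-\alpha)$ [21]. Hence $1+\tanh\beta=2(1-\alpha)$. On a graph of cutwidth $w$, a network of size $P\,[2(1-\alpha)]^w$ reproduces the whole posterior in the sense of Eq. (7). This holds for every observation, and short loops play no special role.

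## IV. Conclusion and discussion

At positive temperature, the cost of summarizing a cut is set by the strength of the bonds crossing it. This yields an autoregressive network with a uniform accuracy guarantee and a smaller exponent than FVS enumeration, the transfer matrix and the canonical-path bound.

The result has limits. The cost is polynomial only when $\Phi=O(\log n)$. The polynomial prefactors are large, so we make no claim about speed relative to trained networks at practical sizes. On bounded-degree graphs of width proportional to $n$, such as random regular graphs, the algorithms of Ref. [12] are asymptotically faster, although the estimated crossover sizes are astronomical [22]. Our comparison is with bounds that are polynomial in $n$ at a given width. It does not cover exact algorithms that also use the total size of a grid (see Ref. [13]).

Two questions remain open. One is whether the construction time can be lowered from $e^\Phi$ to the optimal size $e^\Psi$. The other is whether Theorem 3 holds without a degree bound.

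## Appendix A: Proof of Lemma 1

Let $v=g/(Kg)$ on the keys and $v=0$ elsewhere, and put $V=\sum_{\mathbf z}v(\mathbf z)$. By $ab\le(a^2+b^2)/2$ and the symmetry of $K$,

$$
v^{\mathsf T}Kv\le\sum_{\mathbf z,\mathbf z'}K(\mathbf z,\mathbf z')\frac{g(\mathbf z)g(\mathbf z')}{(Kg)(\mathbf z)^2}=V .
$$

On the other hand,

$$
K(\mathbf z,\mathbf z')=\prod_j\Big(\frac{1+e^{-2x_j}}2+\frac{1-e^{-2x_j}}2z_jz'_j\Big)=\sum_{I\subseteq D_k}\kappa_I\chi_I(\mathbf z)\chi_I(\mathbf z'), \tag{A1}
$$

where $\chi_I(\mathbf z)=\prod_{j\in I}z_j$, all $\kappa_I\ge0$, and $\kappa_\emptyset=e^{-\Psi_k}$. Keeping only $I=\emptyset$ gives $v^{\mathsf T}Kv\ge e^{-\Psi_k}V^2$. Therefore $V\le e^{\Psi_k}$. ∎

## Appendix B: Proof of Lemma 2 and of Eq. (4)

**A random decomposition of the kernel.** Put $a_j=\min\{x_j,x_0\}$. Draw $S\subseteq D_k$ by including each $j$ independently with probability $1-e^{-2(x_j-a_j)}$. Define

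$$
K_S(\mathbf z,\mathbf z')=\mathbf 1\{\mathbf z_S=\mathbf z'_S\}\,e^{-d(\mathbf z,\mathbf z')},\qquad d(\mathbf z,\mathbf z')=2\sum_{j\notin S,\;z_j\ne z'_j}a_j .
$$

Let $A=\sum_{j\notin S}a_j$ and $c(S)=|S|\ln2+A$. Then

$$
\mathbb E\,K_S=K,\qquad\mathbb E\,c(S)=\Phi_k . \tag{B1}
$$

The first identity holds coordinate by coordinate. For the second, a coordinate with $x_j\le x_0$ contributes $x_j$. Any other coordinate contributes $\ln2-\frac12e^{-2(x_j-x_0)}=\varphi(x_j)$.

**Scores for a fixed $S$.** Sort the keys into at most $2^{|S|}$ cells according to $\mathbf z_S$. In one cell $C$, start with $W=C$ and repeat the following round.

Let $\nu$ be $g$ restricted to $W$ and normalized. Compute $\bar d(\mathbf z)=\mathbb E_{\mathbf z'\sim\nu}\,d(\mathbf z,\mathbf z')$ from the single-spin marginals of $\nu$. To every $\mathbf z\in W$ with $\bar d(\mathbf z)\le A+1$, assign

$$
\sigma_S(\mathbf z)=e^{A+1}g(\mathbf z)/g(W),
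$$

and then remove these keys from $W$.

Jensen's inequality gives $(K_Sg)(\mathbf z)\ge g(W)e^{-\bar d(\mathbf z)}$, so the assigned scores satisfy $\sigma_S\ge g/(K_Sg)$. They sum to at most $e^{A+1}$ in each round.

Two independent draws from $\nu$ differ in a given coordinate with probability at most $1/2$. Hence $\mathbb E_\nu\bar d\le A$. By Markov's inequality, each round multiplies $g(W)$ by at most $A/(A+1)\le e^{-1/(A+1)}$.

Stop after $\lceil2A(A+1)\rceil$ rounds, or earlier if $W$ is empty. At that point $g(W)\le e^{-2A}g(C)$. Give the remaining keys the score $e^{2A}g(\mathbf z)/g(C)$. These scores sum to at most $1$, and they dominate $g/(K_Sg)$ because $K_S\ge e^{-2A}$ within a cell.

Since $A\le n$, summing over rounds and cells gives

$$
\sigma_S\ge\frac{g}{K_Sg},\qquad\sum_{\mathbf z}\sigma_S(\mathbf z)\le2e(n+1)^2e^{c(S)} . \tag{B2}
$$

The computation takes $M\,\mathrm{poly}(n)$ operations.

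**Combining the draws.** Draw $m$ independent sets $S$, and discard those with $c(S)>\Phi_k+1$. Set $\sigma=2(n+1)\sum_S\sigma_S$, summing over the retained sets. Equation (B2) gives the stated bound on the total.

Fix a key $\mathbf z$. Markov's inequality and Eq. (B1) give

$$
\Pr[c(S)\le\Phi_k+1]\ge\frac1{n+1},\qquad
\Pr\big[(K_Sg)(\mathbf z)>2(n+1)(Kg)(\mathbf z)\big]\le\frac1{2(n+1)} .
$$

So with probability at least $1/[2(n+1)]$, a given draw is retained and by itself ensures $\sigma(\mathbf z)\ge g(\mathbf z)/(Kg)(\mathbf z)$. All $m$ draws fail with probability at most $\delta2^{-n}$. A union bound over the keys proves the lemma. ∎

**Equation (4).** For $x\ge x_0$, put $y=e^{-2x}\le e/4$. Then $\psi=\ln2-\ln(1+y)$ and $\varphi=\ln2-2y/e$. Concavity of $\ln(1+y)$ and $\ln(1+e/4)>1/2$ give $\psi\le\varphi$.

For $c=1.14$, the function $c\psi-\varphi$ is convex in $y$. Its minimum is $(2c-1)\ln2-c\ln c-2/e>0$.

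For $x\le x_0$, we have $\psi(x)\le x$, and $x/\psi(x)$ is increasing because $\psi$ is concave. The upper bound thus follows from the case $x=x_0$.

## Appendix C: Proof of Theorem 1

Let $U_k\ge1$ be the deterministic bound on the total score, taken from Lemma 2 with $\delta=\eta/(3n)$ in case (a) and from Lemma 1 in case (b). The algorithm reports failure if $g_k$ is empty or has more than $2NU_k$ keys. This enforces the stated sizes and running times.

Condition on $f_k$ and on a valid score. Fix $\mathbf s$ and write $H=H_k[f_k](\mathbf s)$. Then $H_k[g_k](\mathbf s)$ is a sum of independent terms with total mean $H$. Terms with $\pi(\mathbf z)=1$ are deterministic. By Eq. (3), each other term lies in $[0,H/N]$, so the variance of the sum is at most $H^2/N$. Bernstein's inequality gives

$$
\Pr\Big[|H_k[g_k](\mathbf s)-H|>\frac\gamma2H\Big]\le2e^{-N\gamma^2/12}\le\frac{\eta}{3n2^n}.
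$$

Thus, except with probability $\eta/(3n)$,

$$
\Big|\ln\frac{H_k[g_k](\mathbf s)}{H_k[f_k](\mathbf s)}\Big|\le\gamma\qquad\text{for all }\mathbf s. \tag{C1}
$$

In particular, $g_k$ is then nonempty.

The expected number of kept keys is at most $NU_k$. By the Chernoff bound, the number exceeds $2NU_k$ with probability at most $e^{-N/3}\le\eta/(3n)$. Adding the three failure probabilities over all cuts, the run succeeds and Eq. (C1) holds for every $k$ with probability at least $1-\eta$.

Now multiply the conditionals (6). Using $\sum_ks_kb_k=-\beta E(\mathbf s)$ and $H_n[g_n]=1$, we obtain

$$
q(\mathbf s)=\frac{e^{-\beta E(\mathbf s)}}{\widehat Z}\,e^{\rho(\mathbf s)},\qquad
\rho(\mathbf s)=\sum_{k=1}^{n-1}\ln\frac{H_k[g_k](\mathbf s)}{H_k[f_k](\mathbf s)},\qquad|\rho|\le\frac\varepsilon2 .
$$

Summing over $\mathbf s$ gives $|\ln(\widehat Z/Z)|\le\varepsilon/2$. Substituting this back gives the first bound in Eq. (7).

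Finally, $\rho(\mathbf s)$ is computable. Accept a sample of $q$ with probability $e^{-\varepsilon/2-\rho(\mathbf s)}\in[e^{-\varepsilon},1]$. The accepted samples have exactly the law $p$. ∎

## Appendix D: Proof of Theorem 2

Put $Q=(1+\tanh x)^w$. We may assume $Q\ge100$, since otherwise both claims are trivial. Note that $e^{x\mathbf z\cdot\mathbf y}=e^{xw}K(\mathbf z,\mathbf y)$.

**A code.** Identify $\{\pm1\}^w$ with $\mathbb F_2^w$, with identity $\mathbf 1$. Choose $r$ with $Q/200<2^r\le Q/100$, and take a uniformly random linear map $G:\mathbb F_2^r\to\mathbb F_2^w$. For $a\ne0$ the point $Ga$ is uniform, so $\mathbb E\,K(\mathbf 1,Ga)=1/Q$.

Some map therefore has $\sum_{a\ne0}K(\mathbf 1,Ga)\le1/100$. This map is injective, since $K(\mathbf 1,\mathbf 1)=1$. By translation invariance, its image $C$ satisfies

$$
\sum_{\mathbf c'\in C\setminus\{\mathbf c\}}K(\mathbf c,\mathbf c')\le\frac1{100}\qquad(\mathbf c\in C). \tag{D1}
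$$

Let $h_C(\mathbf y)=\sum_{\mathbf c\in C}K(\mathbf c,\mathbf y)$. Each character sum $\sum_{\mathbf c\in C}\chi_I(\mathbf c)$ equals $0$ or $|C|$. Equation (A1) thus gives $h_C(\mathbf y)\le h_C(\mathbf 1)\le1.01$ for all $\mathbf y$.

**Part (a).** Put $t_j=(1-z_j)/2$. For each of the at most $w$ parity checks $I$ defining $C$, introduce $O(\log w)$ binary variables $v_\ell$ and the quadratic energy

$$
\Lambda\Big(\sum_{j\in I}t_j-2\sum_\ell2^\ell v_\ell\Big)^2 .
$$

It vanishes for exactly one choice of the $v_\ell$ if the check holds, and for none otherwise. For large $\Lambda$, the function $R$ is therefore within a factor $1.01$ of a constant multiple of $h_C$.

A list with $M$ keys that approximates $R$ gives, after rescaling, a function $g$ with $h_C/3\le Kg\le3h_C$. Each weight satisfies $g(\mathbf z)\le(Kg)(\mathbf z)\le3.03$. Hence

$$
\frac{|C|}3\le\sum_{\mathbf c\in C}(Kg)(\mathbf c)=\sum_{\mathbf z}g(\mathbf z)h_C(\mathbf z)\le3.03\times1.01\,M .
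$$

This gives $M\ge|C|/10\ge Q/2000$.

**Part (b).** Take any $C'\subseteq C$ containing $\mathbf 1$. For each $\mathbf c\in C'$, introduce a variable $v_{\mathbf c}\in\{0,1\}$ with energy $-\Lambda v_{\mathbf c}(\mathbf c\cdot\mathbf z-w+1)$. Summing it out gives a factor $1+e^{\beta\Lambda}$ if $\mathbf z=\mathbf c$, and a factor $1+O(e^{-\beta\Lambda})$ otherwise. For large $\Lambda$, the function $R$ is within a factor $1.01$ of a constant multiple of $h_{C'}$.

By Eq. (D1), the ratio $h_{C'}(\mathbf c)/h_{C'}(\mathbf 1)$ is at least $0.99$ for $\mathbf c\in C'$ and at most $0.01$ for $\mathbf c\in C\setminus C'$. A factor-$2$ approximation of $R$ distinguishes these cases, so it determines $C'$. The $2^{|C|-1}$ choices of $C'$ need distinct encodings, and one of them has at least $|C|-2$ bits. ∎

## Appendix E: Proof of Theorem 3

Isolated spins can be treated separately, so assume there are none.

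**Grouping the spins.** For each edge, mark one node of the decomposition tree whose bag contains both endpoints. Each spin $j$ then has at most $\Delta$ marked nodes. Pad this number to $\Delta$ by repetition. Keep $j$ only in the minimal subtree $\mathcal T_j$ spanning its marked nodes. The result is still a tree decomposition.

Split the tree recursively at centroids, to depth $\lambda=O(\ln2n)$. Assign $j$ to the first centroid that lies in $\mathcal T_j$. The group assigned to a centroid $c$ has at most $w$ spins, because it lies in the bag of $c$. The subtrees of these spins lie in the piece that $c$ splits. Hence each bag meets at most $\lambda$ groups.

For the group of $c$, root the tree at $c$ and number its nodes in depth-first order. The numbers of the marked nodes give each spin $\Delta$ coordinates. A spin of this group belongs to the bag of a node $t$ exactly when one of its coordinates lies in the interval formed by $t$ and its descendants.

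Let $r=\lceil w^{1/(\Delta+1)}\rceil$. Sort the group by the first coordinate and split it into $r$ nearly equal parts. Split each part in the same way by the second coordinate, and continue through all $\Delta$ coordinates. This gives at most $r^\Delta$ nonempty *blocks*, each of size at most $\lceil w/r^\Delta\rceil$.

For a fixed coordinate and threshold, at most $r^{\Delta-1}$ blocks have points on both sides. Indeed, when a part is split by that coordinate, at most one of its $r$ children straddles the threshold. Membership in a bag is decided by $2\Delta$ thresholds. So in each group at most $2\Delta r^{\Delta-1}$ blocks are only partly inside a given bag.

Consequently each bag meets at most $\lambda r^\Delta$ blocks, and these contain at most

$$
w'=w+2\Delta\lambda r^{\Delta-1}\lceil w/r^\Delta\rceil=w+O_\Delta\big(w^{\Delta/(\Delta+1)}\ln2n\big) \tag{E1}
$$

spins in total. Replace each bag by the set of blocks that meet it. This is a tree decomposition for the blocks, since the subtrees of all spins in a block share the node $c$.

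**A proposal for one spin.** Given all other spins, the mean of $s_j$ lies between $M_\pm=\tanh(\beta h_j\pm B)$. Let $\pi_j$ be the law on $\{\pm1\}$ with mean $\bar M=(M_++M_-)/2$. Any law $\mu$ with mean in $[M_-,M_+]$ satisfies

$$
\sum_s\frac{\mu(s)^2}{\pi_j(s)}\le1+\frac{(M_+-\bar M)^2}{1-\bar M^2}
=1+\frac{\sinh^22B}{1+2\cosh(2\beta h_j)\cosh2B+\cosh^22B}\le\theta, \tag{E2}
$$

where $\theta=1+\tanh^2B$. The last step uses $\cosh(2\beta h_j)\ge1$.

**The estimator.** For each block $A$, draw $N_A=\lceil2n\varepsilon^{-2}\theta^{|A|}\rceil$ independent configurations from $\pi_A=\prod_{j\in A}\pi_j$. In the definition of $Z$, replace the sum over $\mathbf s_A$ by the sum over these samples, each with weight $1/[N_A\pi_A(\mathbf s_A)]$. Let $Z^{(i)}$ be the result of doing so for the first $i$ blocks. Let $\widehat Z$ be the result for all blocks.

Condition on the samples of the first $i-1$ blocks, and let $A$ be block $i$. Let $\mu$ be the marginal on $A$ of the model whose partition function is $Z^{(i-1)}$. The weights introduced so far involve only spins outside $A$. Every one-spin conditional of $\mu$ is therefore an average of full Boltzmann conditionals, and Eq. (E2) applies to it. Summing out the spins of $A$ one at a time gives $\sum\mu^2/\pi_A\le\theta^{|A|}$.

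The ratio $Z^{(i)}/Z^{(i-1)}$ is an average of $N_A$ independent copies of $\mu/\pi_A$. It has conditional mean $1$ and conditional second moment at most $1+\varepsilon^2/(2n)$. There are at most $n$ blocks, so

$$
\mathbb E\widehat Z=Z,\qquad\operatorname{Var}(\widehat Z/Z)\le e^{\varepsilon^2/2}-1\le\varepsilon^2 .
$$

The junction-tree algorithm computes $\widehat Z$ with tables of size at most $(3n/\varepsilon^2)^{\lambda r^\Delta}\theta^{w'}$. Together with Eq. (E1), this gives the stated cost.

**Sampling.** The same tables give an exact sample $X$ from the reduced model. The weights of different blocks are independent and unbiased, so $\mathbb E[\widehat Z\,\mathbf 1\{X=\mathbf s\}]=e^{-\beta E(\mathbf s)}$. Therefore

$$
\sum_{\mathbf s}\big|p(\mathbf s)-\Pr[X=\mathbf s]\big|\le\mathbb E\,\big|\widehat Z/Z-1\big|\le\varepsilon . \qquad∎
$$
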